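\documentclass[]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ls}{Ls}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Limit Theorems for Locally Optimal $k$-Means Partitions}
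\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{62H30, 60F15, 54C60}
\keywords{$k$-means clustering, Hartigan's method, Kuratowski convergence, random sets, saddle points}

\begin{abstract}
Algorithms for $k$-means clustering return partitions which are only locally optimal, and in 1981 Pollard raised the question of whether such partitions are consistent.
Call a partition of $n$ independent samples $m$-optimal if no reassignment of at most $m$ points lowers its cost; the case $m=1$ is Hartigan's notion.
For every $k\ge2$ and a generic continuous positive density on a convex body of dimension at least two, we show that local optimality is lost in the limit for every fixed $m$.
Almost surely, the limit points of $m$-optimal centers are exactly the stationary points of the population cost, and some of these are saddles.
We also determine how much optimality is needed.
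For $m_n=o(n)$, the set of $m_n$-optimal centers converges in probability to the set of population local minimizers if and only if $m_n\to\infty$, and the threshold for almost sure convergence is of order $\log n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K\subseteq\R^d$ be compact and convex with non-empty interior, let $\mu$ be a probability measure with a continuous and strictly positive density $f$ on $K$, and fix $k\ge2$.
The \textit{$k$-means cost} of a vector of centers $c=(c_1,\dots,c_k)$ is
\begin{equation}
W(c):=\int_K\min_{i}|y-c_i|^2\,d\mu(y).
\end{equation}
Given independent samples $Y_1,Y_2,\ldots$ from $\mu$, a \textit{labelling} of the first $n$ of them is a map $\sigma:\{1,\dots,n\}\to\{1,\dots,k\}$, and its cost is
\begin{equation}
Q(\sigma):=\min_c Q(\sigma,c),\qquad Q(\sigma,c):=\sum_{t=1}^n|Y_t-c_{\sigma(t)}|^2.
\end{equation}
If $\sigma$ is onto, then the minimum is attained at the vector $c(\sigma)$ of cluster means.
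For an integer $m\ge1$, we call $\sigma$ \textit{$m$-optimal} if it is onto and $Q(\sigma)\le Q(\sigma')$ for every labelling $\sigma'$ which differs from it in at most $m$ places.
Our subject is the random finite set
\begin{equation}
L_n^m:=\{c(\sigma):\sigma\text{ is $m$-optimal}\}.
\end{equation}
It decreases with $m$, and for $n\ge k$ it contains the centers of every globally optimal labelling.

The set $L_n^n$ is the one covered by the classical theory: Pollard \cite{Pollard81} proved that globally optimal centers approach the global minimizer of $W$, when that is unique up to order.
The set $L_n^1$ is the one met in practice, since it consists of the possible outputs of Hartigan's method \cite{Hartigan,HartiganWong}, which transfers one point at a time until no transfer helps.
Pollard noted this discrepancy in the same paper, and left open whether consistency results can be proved for locally optimal partitions.
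His remark is recalled by So, Mahajan, and Dasgupta \cite{SMD}, who prove convergence to stationary points for a class of online algorithms.
Pollard did not give the question a formal statement.
We take it in the form parallel to his theorem:
Do the local optima of the sample approach the local optima of the population?

Since there are usually many local optima, this is a question about convergence of sets.
For non-empty sets $L_n\subseteq K^k$, the \textit{Kuratowski upper} and \textit{lower limits} are
\[
\Ls L_n:=\{c:\liminf_{n}\dist(c,L_n)=0\},\qquad
\Li L_n:=\{c:\lim_{n}\dist(c,L_n)=0\}.
\]
By compactness, both equal a set $L$ if and only if $L_n\to L$ in the Hausdorff metric.
Among vectors of distinct centers interior to $K$, write $\cS$ for the stationary points of $W$ and $\cM\subseteq\cS$ for its local minimizers.
The question is then whether $L_n^m\to\cM$.

The closest earlier result is due to Sabin and Gray \cite{SabinGray}, who showed that the fixed points of Lloyd's algorithm for the sample approach the set of fixed points for the population.
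Every $1$-optimal labelling is such a fixed point, so this essentially gives $\Ls L_n^1\subseteq\cS$.
It does not distinguish minimizers from saddles.
There are reasons to expect that saddles are avoided.
For smooth losses with non-degenerate stationary points, the empirical and population stationary points correspond one-to-one, with the same index \cite{MBM}.
Moreover, Hartigan's method is known to escape from fixed points of Lloyd's algorithm \cite{TV,SAC}, and recent work shows that it avoids all the incorrect ones in a high-dimensional Gaussian model where they are abundant \cite{Lederman}.

Our first contribution is to show that saddles are not avoided.
Every non-degenerate stationary point, whatever its index, almost surely belongs to $\Ls L_n^m$ (Theorem~\ref{thm:persist}).
It also has a point of $L_n^m$ within distance $2n^{-1/2}$ with probability bounded away from zero (Theorem~\ref{thm:fixed}).
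This is the typical situation: when $d\ge2$, a non-degenerate saddle exists for an open and dense set of densities (Corollary~\ref{cor:generic}).

Our second contribution is to find the amount of optimality which restores consistency.
For the same densities and $m_n=o(n)$, we prove (Theorem~\ref{thm:main}) that there are constants $0<a<A$ with
\begin{align*}
m_n\le a\log n\quad&\Longrightarrow\quad \Ls L_n^{m_n}=\cS\neq\cM\text{ almost surely},\\
m_n\ge A\log n\quad&\Longrightarrow\quad L_n^{m_n}\to\cM\text{ almost surely},\\
m_n\to\infty\quad&\Longleftrightarrow\quad L_n^{m_n}\to\cM\text{ in probability}.
\end{align*}
The positive statements cover any local search that ends at an $m_n$-optimal labelling, however it is started.
The negative ones say that no such guarantee is possible below the threshold; they do not say that a particular seeding rule ends at a saddle.
We do not identify a sharp constant between $a$ and $A$.

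Our starting point is the method of Evans and Jaffe \cite{EJ} for Fr\'echet mean sets, which was applied to globally optimal clusterings in \cite{Jaffe}.
They prove a deterministic semicontinuity theorem for the set of solutions as a function of the measure, and let limit theorems descend from the empirical measures.
Here the same method traps both Kuratowski limits between the strict local minimizers and $\cS$.
Applied to other sequences of measures, it also supplies the compactness behind the genericity and existence of saddles.
What remains is to decide the fate of each stationary point, and this happens at the scale $m/n$.
The empirical cost is piecewise a convex quadratic, so its negative curvature arises only when samples cross the boundaries between clusters.
If a strip of width of order $m/n$ around these boundaries is empty, then a search which moves $m$ points cannot detect that curvature.
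The widest empty strips have width of order $n^{-1}\log n$, in the spirit of the Erd\H{o}s--R\'enyi law \cite{ER}.
The main difficulty is that the position of the boundaries is itself dictated by the data.

The paper has three further sections.
Section~\ref{sec:topology} contains the deterministic continuity results, Section~\ref{sec:boundary} studies the sample near the cluster boundaries, and Section~\ref{sec:results} states and proves the limit theorems.

\section{Topological Preliminaries}\label{sec:topology}

Put $D:=kd$, and let $\cD\subseteq\R^D$ be the open set of $k$-tuples of distinct interior points of $K$.
For $y\in K$ and $c\in K^k$, write $\ell(y,c):=\min_i|y-c_i|^2$, and let $\iota(y,c)$ be the least index attaining this minimum.
The closed Voronoi cells are $V_i(c):=\{y\in K:|y-c_i|^2=\ell(y,c)\}$.
Let $\psi(y,c)\in(\R^d)^k$ have the entry $y-c_i$ in position $i=\iota(y,c)$ and zero elsewhere.

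The following formulas are classical \cite{Pollard82,DFG}.
We indicate why they hold under our assumptions.

\begin{lemma}\label{lem:C2}
For continuous $\phi:K\to\R$, the function $W_\phi(c):=\int_K\ell(y,c)\phi(y)\,dy$ is $C^2$ on $\cD$.
Its gradient is $-2\int_K\psi(y,c)\phi(y)\,dy$, and
\begin{align*}
\nabla^2W_\phi(c)[v,v]&=2\sum_i|v_i|^2\int_{V_i(c)}\phi\,dy\\
&\quad-2\sum_{i<j}\int_{V_i(c)\cap V_j(c)}\frac{\big((y-c_i)\cdot v_i-(y-c_j)\cdot v_j\big)^2}{|c_i-c_j|}\,\phi\,d\mathcal H^{d-1}.
\end{align*}
\end{lemma}

\begin{proof}
The gradient is obtained by dominated convergence.
Its $i$th block is an integral over the intersection of $K$ with $k-1$ half-spaces.
The bounding hyperplanes are distinct and pass through the interior of $K$, so each meets $\partial K$ and the others in an $\mathcal H^{d-1}$-null set.
Hence the derivative with respect to the parameters of one hyperplane is an integral over the corresponding face, and it is continuous in all the parameters, again by dominated convergence.
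When $c$ moves with velocity $v$, the face shared with $V_j(c)$ moves outward with speed $((y-c_i)\cdot v_i-(y-c_j)\cdot v_j)/|c_i-c_j|$.
Summing over $i$ gives the formula.
\end{proof}

\begin{definition}
A point of $\cS=\{c\in\cD:\nabla W(c)=0\}$ is a \textit{saddle} if its Hessian has a negative eigenvalue, and it is \textit{non-degenerate} if its Hessian is invertible.
The density $f$ is \textit{Morse} if all points of $\cS$ are non-degenerate.
\end{definition}

In this section $Y_1,Y_2,\ldots$ may be any distinct interior points of $K$.
We write $\bar\mu_n$ for the empirical measure of the first $n$ of them, and
\[
Q_n(c):=\sum_{t=1}^n\ell(Y_t,c)=\min_\sigma Q(\sigma,c),\qquad R_n(c):=\sum_{t=1}^n\psi(Y_t,c).
\]
The labelling \textit{induced} by $c$ is $t\mapsto\iota(Y_t,c)$.

\begin{lemma}\label{lem:finite}
If $c\in L_n^m$, then $c\in\cD$ and $R_n(c)=0$.
Moreover, $Q_n(c')\ge Q_n(c)$ whenever the labellings induced by $c$ and $c'$ differ in at most $m$ places.
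\end{lemma}

\begin{proof}
Let $c=c(\sigma)$ with $\sigma$ $m$-optimal, and let $n_1,\dots,n_k$ be the cluster sizes.
If $n_i\ge2$, then moving a point $y$ from cluster $i$ to cluster $j$ changes the cost by
\[
\frac{n_j}{n_j+1}|y-c_j|^2-\frac{n_i}{n_i-1}|y-c_i|^2.
\]
This is non-negative, so $|y-c_i|<|y-c_j|$ unless $y=c_i=c_j$.
If $c_i=c_j$, then the two clusters are not both singletons, so one of them has at least two points and hence a point other than $c_i$, a contradiction.
Thus $c\in\cD$, and every sample is strictly closest to its own center.
It follows that $c$ induces $\sigma$ and $R_n(c)=0$.
If $c'$ induces $\sigma'$, then $Q_n(c')\ge Q(\sigma')\ge Q(\sigma)=Q_n(c)$.
\end{proof}

Next comes the semicontinuity statement on which the paper rests.
It combines the conclusion of \cite{SabinGray} with the fact that centers cannot merge, which is proved for Lloyd's iteration in \cite{EJR}.

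\begin{proposition}\label{prop:upper}
Suppose that probability measures $\nu_n$ on $K$ converge weakly to $\mu$, and that $c^n\in\cD$ satisfy $\int\psi(y,c^n)\,d\nu_n(y)\to0$.
Then every limit point of $(c^n)$ in $K^k$ belongs to $\cS$.
In particular, $\cS$ is compact.
\end{proposition}

\begin{proof}
Let $\pi_i^n$ be the restriction of $\nu_n$ to $\{\iota(\cdot,c^n)=i\}$.
Pass to a subsequence along which $c^n\to c$ and $\pi_i^n\to\pi_i$ weakly for each $i$.
Then $\sum_i\pi_i=\mu$ and $\int(y-c_i)\,d\pi_i=0$.
Also $\int(|y-c_i|^2-\ell(y,c))\,d\pi_i=0$, so $\pi_i$ is carried by $V_i(c)$.

Suppose that $\pi_i\ne0$ and $c_j=c_i$ for some $j\ne i$.
Along a further subsequence, the unit vectors $e^n$ in the direction of $c_j^n-c_i^n$ converge to some $e$.
Since $e^n\cdot(y-c_i^n)\le\frac12|c_j^n-c_i^n|$ on $V_i(c^n)$, the measure $\pi_i$ is carried by $\{y:e\cdot(y-c_i)\le0\}$.
Its mean is $c_i$, so it is carried by a hyperplane.
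This contradicts $\pi_i\le\mu$.

Now fix any $j$.
A small neighborhood of $c_j$ has positive $\mu$-measure and meets $V_i(c)$ only if $c_i=c_j$.
So $\pi_i\ne0$ for some such $i$, and the previous paragraph forces $i=j$.
Therefore all the $\pi_j$ are non-zero and the centers are distinct.
The cells then overlap in null sets, so $\pi_j$ is the restriction of $\mu$ to $V_j(c)$.
Its mean $c_j$ is interior to $K$, and $\nabla W(c)=0$.
For the last claim take $\nu_n=\mu$.
\end{proof}

In the other direction, we use minimizers restricted to a closed set, as in \cite{EJ}.

\begin{proposition}\label{prop:lower}
Suppose that $\bar\mu_n\to\mu$ weakly and $m_n=o(n)$.
Then every strict local minimizer $c^*\in\cD$ of $W$ belongs to $\Li L_n^{m_n}$.
\end{proposition}

\begin{proof}
Let $U\subseteq\cD$ be a closed ball about $c^*$ on which $c^*$ is the only minimizer of $W$, and let $c^n$ minimize $Q_n$ over $U$.
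The map $(\nu,c)\mapsto\int\ell(y,c)\,d\nu(y)$ is jointly continuous, so $c^n\to c^*$.
Let $c^n$ induce $\sigma$.
For large $n$, cluster $i$ contains all the samples in a fixed ball about $c_i^*$, so the cluster sizes are of order $n$.
We have $Q(\sigma,\cdot)\ge Q_n$ with equality at $c^n$.
Hence $c^n$ is a local minimizer of the convex quadratic $Q(\sigma,\cdot)$, that is, $c^n=c(\sigma)$.
If $\sigma'$ differs from $\sigma$ in at most $m_n$ places, then $|c(\sigma')-c^n|=O(m_n/n)$, so $c(\sigma')\in U$.
Therefore $Q(\sigma')\ge Q_n(c(\sigma'))\ge Q_n(c^n)=Q(\sigma)$.
\end{proof}

\section{Boundary Concerns}\label{sec:boundary}

From now on the $Y_t$ are independent with law $\mu$, on a complete probability space.
Almost surely they are distinct and interior to $K$.
We write $N_n(B):=\#\{t\le n:Y_t\in B\}$.

Let $\gamma(y,c)$ be the difference between the second smallest and the smallest of the numbers $|y-c_i|^2$.
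The \textit{strip} of width $w$ around the cluster boundaries is
\[
T(c,w):=\{y\in K:\gamma(y,c)\le w\}.
\]
Put $\Lambda:=4\diam K$.
As functions of $c\in K^k$, each $|y-c_i|^2$ is $\Lambda/2$-Lipschitz, so $\ell$ is $\Lambda/2$-Lipschitz and $\gamma$ is $\Lambda$-Lipschitz.
Moreover,
\begin{equation}\label{eqn:label}
\iota(y,c')=\iota(y,c)\qquad\text{if }y\notin T(c,\Lambda|c-c'|).
\end{equation}

Fix $c^*\in\cS$.
Let $U$ be a closed ball about $c^*$ and $U'$ the concentric closed ball of twice the radius.
We take the radius so small that $U'\subseteq\cD$ and the following hold for all $c\in U'$.
\begin{itemize}
\item[(U1)] There are cubes $B_i\subseteq K$ centered at $c_i^*$ and a number $w_0>0$ such that $\iota(y,c)=i$ and $\gamma(y,c)>w_0$ for $y\in B_i$.
\item[(U2)] There are a unit vector $u\in\R^d$ and $\tau>0$ with $|u\cdot(c_i-c_j)|\ge\tau$ for $i\ne j$.
\item[(U3)] If $c^*$ is a saddle, there are a unit vector $v\in\R^D$ and $\lambda>0$ with $\nabla^2W(c)[v,v]\le-\lambda$.
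\item[(U4)] If $c^*$ is non-degenerate with Hessian $H$, then $\|H^{-1}\nabla^2W(c)-I\|\le\frac12$.
\end{itemize}
The objects chosen here do not depend on $c$.
The letter $C$ denotes a constant which may change from line to line and may depend on these choices, but not on $n$, $m$, or $c$.
Since $T(c,w)$ lies within distance $Cw$ of finitely many hyperplanes, \eqref{eqn:label} gives, for $c,c'\in U'$,
\begin{equation}\label{eqn:strip}
\mu(T(c,w))\le Cw,\qquad
|\psi(y,c)-\psi(y,c')|\le|c-c'|+C\,\ind_{T(c,\Lambda|c-c'|)}(y).
\end{equation}
In the non-degenerate case, (U4) gives
\begin{equation}\label{eqn:coercive}
|\nabla W(c)-\nabla W(c')|\ge|c-c'|/C.
\end{equation}

We will need to separate the samples near the boundaries from some of those far away.
Choose $0<\alpha<1/k$ so that $\mu$ dominates $\alpha$ times the sum of the uniform distributions on the $B_i$.
We may then assume that the samples carry marks $J_t\in\{0,\dots,k\}$, with the pairs $(J_t,Y_t)$ independent and identically distributed, such that for $i\ge1$ we have $\P(J_t=i)=\alpha$ and $Y_t$ is uniform on $B_i$ given $J_t=i$.
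Let $\cG_n$ be generated by $J_t$ and $Y_t\ind\{J_t=0\}$ for $t\le n$.
Let $G_n\in\cG_n$ be the event that each non-zero mark appears at least $\alpha n/2$ times up to time $n$, so that $\P(G_n^c)\le Ce^{-n/C}$.
Finally, put
\[
X_n:=\Big(\sum_{t\le n,\,J_t=i}(Y_t-c_i^*)\Big)_{i=1}^k.
\]
By (U1), the variables $R_n(c)-X_n$ and $N_n(T(c,w))$ are $\cG_n$-measurable for all $c\in U'$ and $w\le w_0$.

Our first two lemmas give a sufficient and a necessary condition for $m$-optimality.

\begin{lemma}\label{lem:sufficient}
There is a constant $b$ with the following property.
If $G_n$ holds, $1\le m\le n/b$, and $c\in U'$ satisfies
\[
|R_n(c)|\le1,\qquad N_n(T(c,bm/n))=0,
\]
then $L_n^m$ has a point within distance $bm/n$ of $c$.
\end{lemma}

\begin{proof}
Let $c$ induce $\sigma$, and let $\sigma'$ differ from $\sigma$ in at most $m$ places.
If $b\ge4/\alpha$, then each cluster of $\sigma'$ has at least $\alpha n/4$ points.
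The sum of $Y_t-c_i$ over its $i$th cluster has norm at most $1+m\diam K$.
Thus $|c(\sigma')-c|\le C_1m/n$ for a constant $C_1$, and in particular this holds for $\sigma'=\sigma$.
Take $b\ge\max\{C_1,\Lambda C_1\}$.
By \eqref{eqn:label}, the vector $c(\sigma')$ induces $\sigma$, whence
\[
Q(\sigma')\ge Q_n(c(\sigma'))=Q(\sigma,c(\sigma'))\ge Q(\sigma).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:necessary}
Suppose that $c^*$ is a saddle.
There are $\beta,\theta>0$ such that, for $c\in U$ and $1\le m\le\beta n$, there exist an event $E\in\cG_n$ and a $\cG_n$-measurable binomial variable $N$ with the following properties.
We have $\P(E)\le2e^{-\beta m}$ and $\E[N]\le m/2$.
If $L_n^m$ has a point within distance $\theta m/n$ of $c$, then $E$ occurs and $|R_n(c)|\le C(m+N)$.
\end{lemma}

\begin{proof}
Put $h:=\delta m/n$, $T:=T(c,2\Lambda h)$, and $N:=N_n(T)$, where the constant $\delta>0$ is so small that $\E[N]\le m/2$.
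For small $\beta$ we have $2\Lambda h\le w_0$, and the ball of radius $2h$ about $c$ lies in $U'$.
Consider the second difference
\[
\xi(y,c):=\ell(y,c+hv)+\ell(y,c-hv)-2\ell(y,c).
\]
If $y\notin T$, then by \eqref{eqn:label} all vectors within $2h$ of $c$ give $y$ the same label $i$.
Hence $\xi(y,\hat c)=2h^2|v_i|^2$ whenever $|\hat c-c|\le h$.
If $y\in T$, we only use $|\xi(y,c)|\le\Lambda h$ and $|\xi(y,\hat c)-\xi(y,c)|\le2\Lambda|\hat c-c|$.
Define
\[
E:=\{N>m\}\cup\Big\{\sum_{t\le n}\xi(Y_t,c)>-\tfrac12\lambda nh^2\Big\},
\]
which belongs to $\cG_n$ by (U1).
The variables $\xi(Y_t,c)$ are bounded by $Ch$, have second moment at most $Ch^3$, and have mean at most $-\lambda h^2$ by (U3).
The Chernoff and Bernstein inequalities give $\P(E)\le e^{-m/6}+e^{-nh/C}$, which is the required bound for small $\beta$.

Take $0<\theta\le\delta$ with $2\Lambda\theta<\lambda\delta^2/2$, and suppose that $\hat c\in L_n^m$ has $|\hat c-c|\le\theta m/n$.
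If $E$ fails, then the labellings induced by $\hat c\pm hv$ differ from that induced by $\hat c$ in at most $N\le m$ places.
Lemma~\ref{lem:finite} then gives
\[
0\le\sum_{t\le n}\xi(Y_t,\hat c)\le-\tfrac12\lambda nh^2+2\Lambda\theta\frac{m^2}{n}
=\Big(2\Lambda\theta-\frac{\lambda\delta^2}{2}\Big)\frac{m^2}{n}<0.
\]
So $E$ occurs.
The bound on $R_n(c)$ follows from $R_n(\hat c)=0$ and \eqref{eqn:strip}.
\end{proof}

The next lemma says that the smallness of $R_n(c)$ is nearly independent of what happens in the strip.

\begin{lemma}\label{lem:smoothing}
Let $c\in U'$ and $E\in\cG_n$.
\begin{enumerate}
\item[(i)] If $r\ge0$ is $\cG_n$-measurable, then
\[
\P(E\cap\{|R_n(c)|\le r\})\le Cn^{-D/2}\,\E[r^D\ind_E]+Ce^{-n/C}.
\]
\item[(ii)] For $\Gamma,p>0$ there are $\kappa>0$ and $n_0$, not depending on $c$ or $E$, such that
\[
\P(E\cap G_n\cap\{|R_n(c)+x|\le1\})\ge\kappa n^{-D/2}
\]
whenever $n\ge n_0$, $\P(E)\ge p$, $|\nabla W(c)|\le\Gamma n^{-1/2}$, and $x\in\R^D$ has $|x|\le\Gamma\sqrt n$.
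\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $\cG_n$ and suppose that $G_n$ holds.
The coordinates of $X_n$ are then independent, and each is a sum of between $\alpha n/2$ and $n$ independent centered uniform variables.
The densities of the standardized sums of such variables converge uniformly to the normal density \cite[Section~XV.5]{Feller}.
Hence the conditional density of $X_n$ is at most $Cn^{-D/2}$.
For each $\Gamma'$ and all large $n$, it is also at least a positive multiple of $n^{-D/2}$ on the ball of radius $\Gamma'\sqrt n$ about the origin.
As $R_n(c)-X_n$ is $\cG_n$-measurable, (i) follows.

For (ii), the $\cG_n$-measurable vector $R_n(c)-X_n+x$ has mean $x-\frac n2\nabla W(c)$ and total variance at most $Cn$.
By Chebyshev's inequality, for a suitable $\Gamma'$ its norm is at most $\Gamma'\sqrt n-1$ outside an event of probability $p/3$.
Also $\P(G_n^c)\le p/3$ for large $n$.
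On the rest of $E$, the lower bound on the density applies.
\end{proof}

We close the section with two statements which are uniform in $c$.
Put
\[
\eps:=\frac1{D+3},\qquad \Delta_n:=\sup_{c\in U'}\Big|R_n(c)+\frac n2\nabla W(c)\Big|.
\]

\begin{lemma}\label{lem:uniform}
We have $\E[\Delta_n]\le C\sqrt n$.
Almost surely, for all large $n$, we have $\Delta_n\le n^{2/3}$, and $|R_n(c)-R_n(c')|\le Cn^{\eps}$ for all $c,c'\in U'$ with $|c-c'|\le n^{\eps-1}$.
\end{lemma}

\begin{proof}
By \eqref{eqn:strip}, for $0<\delta\le1$ the coordinates of the functions $\psi(\cdot,c)$, $c\in U'$, are covered by $C\delta^{-D}$ brackets of $L^2(\mu)$-size $C\sqrt\delta$.
For a uniformly bounded class with finite bracketing entropy integral, the expected supremum of the centered sums is $O(\sqrt n)$ \cite[Theorem~2.14.2]{VW}.
This is the first claim.
Changing one sample changes $\Delta_n$ by at most $C$, so the bounded differences inequality and the Borel--Cantelli lemma give the second.

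For the third, take a $1/n$-net of $U'$ with at most $Cn^D$ points.
By the Chernoff bound and the Borel--Cantelli lemma, eventually $N_n(T(\tilde c,2\Lambda n^{\eps-1}))\le Cn^\eps$ at every point $\tilde c$ of the net.
Each strip $T(c,\Lambda n^{\eps-1})$ lies in one of these, so \eqref{eqn:strip} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:gaps}
There are $a>0$ and non-random finite sets $\mathcal N_n\subseteq U'$ such that the following holds almost surely for all large $n$, with $w_n:=ab\,n^{-1}\log n$.
Every $c\in U$ is within distance $n^{\eps-1}$ of some $c'\in\mathcal N_n$ with $N_n(T(c',w_n))=0$.
\end{lemma}

\begin{proof}
Fix $c\in U$ and put $q:=\lceil n^{\eps/2}\rceil$.
For $1\le l\le q$, let $c^{(l)}$ be obtained by translating every center of $c$ by $2lw_nu/\tau$.
For large $n$, these vectors are within $\frac12n^{\eps-1}$ of $c$.
Passing from $l$ to $l+1$ changes $|y-c_i^{(l)}|^2-|y-c_j^{(l)}|^2$ by $4w_nu\cdot(c_i-c_j)/\tau$, which has modulus at least $4w_n$ by (U2).
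Consequently each $y$ lies in at most $k^2$ of the strips $T_l:=T(c^{(l)},w_n)$.

Let $Z$ be the number of $l$ with $N_n(T_l)=0$.
If $a$ is small enough, then
\[
z:=\E[Z]\ge q(1-Cw_n)^n\ge qn^{-\eps/8}.
\]
As a function of one sample, $Z$ is constant outside $\bigcup_lT_l$ and varies by at most $k^2$.
So the Doob martingale of $Z$ has increments bounded by $k^2$, and its conditional variances add up to at most $V:=nk^4\mu(\bigcup_lT_l)\le Cq\log n$.
Freedman's inequality \cite{Freedman} bounds the probability that such a martingale falls by $z$ by $\exp(-z^2/(2V+2k^2z))$.
Since $z\le q$, we get
\[
\P(Z=0)\le\exp\Big(-\frac{n^{\eps/4}}{C\log n}\Big).
\]
Apply this at the points of a $1/n$-net of $U$ of size at most $Cn^D$, let $\mathcal N_n$ consist of their translates, and use the Borel--Cantelli lemma.
\end{proof}

\section{Proofs of the Main Probabilistic Results}\label{sec:results}

We first treat one stationary point at a time, almost surely and then at a fixed sample size.
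We then assemble the results for Morse densities, and finally show that such densities are typical and have saddles.

\subsection{One-Sided Strong Laws}

The first result comes directly from Section~\ref{sec:topology}.
Its upper inclusion is essentially that of \cite{SabinGray}.

\begin{theorem}\label{thm:sandwich}
Almost surely, $\Ls L_n^1\subseteq\cS$.
If $m_n=o(n)$, then almost surely $\Li L_n^{m_n}$ contains every strict local minimizer of $W$ in $\cD$.
\end{theorem}

\begin{proof}
Almost surely $\bar\mu_n\to\mu$ weakly.
Apply Lemma~\ref{lem:finite} and Proposition~\ref{prop:upper} with $\nu_n=\bar\mu_n$, and then Proposition~\ref{prop:lower}.
\end{proof}

Logarithmically many simultaneous transfers remove the saddles, whether or not they are degenerate.

\begin{theorem}\label{thm:remove}
For every saddle $c^*$ there is $A<\infty$ such that, if $m_n\ge A\log n$ for large $n$, then $c^*\notin\Ls L_n^{m_n}$ almost surely.
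If $m_n/\log n\to\infty$, then almost surely $\nabla^2W$ is positive semidefinite at every point of $\Ls L_n^{m_n}$.
\end{theorem}

\begin{proof}
Take $\beta,\theta$ from Lemma~\ref{lem:necessary}, and put $A:=(D+2)/\beta$ and $m:=\lceil A\log n\rceil$.
Cover $U$ by at most $Cn^D$ balls of radius $\theta m/n$ centered in $U$.
The lemma gives
\[
\P(L_n^m\cap U\ne\emptyset)\le Cn^De^{-\beta m}\le Cn^{-2}.
\]
As $L_n^{m_n}\subseteq L_n^m$, almost surely $L_n^{m_n}$ is eventually disjoint from $U$.
For the second claim, cover the set of saddles by the interiors of countably many such balls $U$, and use Theorem~\ref{thm:sandwich}.
\end{proof}

Fewer transfers do not suffice.
The proof finds, at every large time, an empty strip at which $R_n$ is fairly small.
It then gives the next few samples a chance to cancel $R_n$ without entering the strip.

\begin{theorem}\label{thm:persist}
For every non-degenerate $c^*\in\cS$ there is $a>0$ such that, if $m_n\le a\log n$ for large $n$, then $c^*\in\Ls L_n^{m_n}$ almost surely.
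\end{theorem}

\begin{proof}
Take $a$, $w_n$, and $\mathcal N_n$ from Lemma~\ref{lem:gaps}.
We claim that there is a constant $C_0$ such that, almost surely for all large $n$, some $c'\in\mathcal N_n$ satisfies
\begin{equation}\label{eqn:ready}
N_n(T(c',w_n))=0,\qquad|R_n(c')|\le C_0n^\eps,\qquad|\nabla W(c')|\le n^{-\eps}.
\end{equation}
For $c\in U$, let $\bar R_n(c)$ be the average of $R_n$ over the ball of radius $1/n$ about $c$.
This is continuous in $c$, and $|\bar R_n-R_n|\le Cn^\eps$ on $U$ by Lemma~\ref{lem:uniform}.
By the same lemma, uniformly on $U$,
\[
c+\frac2nH^{-1}\bar R_n(c)=c-H^{-1}\nabla W(c)+o(1).
\]
By (U4), the point $c-H^{-1}\nabla W(c)$ is within $\frac12|c-c^*|$ of $c^*$.
So for large $n$ the left side maps $U$ into itself, and Brouwer's theorem gives $c\in U$ with $\bar R_n(c)=0$.
Let $c'$ be the point which Lemma~\ref{lem:gaps} provides for this $c$.
Lemma~\ref{lem:uniform} gives $|R_n(c')|\le C_0n^\eps$.
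It also gives $|\nabla W(c')|\le2(C_0n^\eps+n^{2/3})/n$, which is at most $n^{-\eps}$ because $\eps\le1/5$.
This proves the claim.

Now define times by $n_1:=k$ and $n_{j+1}:=n_j+s_j$, where $s_j:=\lceil n_j^{2\eps}\rceil$.
Let $\cF_n$ be generated by the first $n$ marked samples.
If \eqref{eqn:ready} has a solution at time $n_j$, let $c^j$ be the first one in a fixed ordering of $\mathcal N_{n_j}$.
Let $F_j\in\cF_{n_{j+1}}$ be the event that $c^j$ exists and
\[
|R_{n_{j+1}}(c^j)|\le1,\qquad N_{n_{j+1}}(T(c^j,w_{n_j}))=0.
\]
Condition on $\cF_{n_j}$, and apply Lemma~\ref{lem:smoothing}(ii) to the next $s_j$ samples.
We take $c=c^j$ and $x=R_{n_j}(c^j)$, and let $E$ be the event that these samples avoid $T(c^j,w_{n_j})$.
For large $j$, this event has probability at least $1-Cs_jw_{n_j}\ge\frac12$, and \eqref{eqn:ready} gives the other hypotheses with $\Gamma=\max\{C_0,2\}$.
Therefore, almost surely for all large $j$,
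\[
\P(F_j\mid\cF_{n_j})\ge\kappa s_j^{-D/2}\ge n_j^{-\eps D}/C.
\]
These bounds have infinite sum, since
\[
2n_j^{-\eps D}\ge\sum_{n_j\le n<n_{j+1}}n^{-\eps(D+2)}\qquad\text{and}\qquad\eps(D+2)<1.
\]
By L\'evy's conditional Borel--Cantelli lemma, infinitely many $F_j$ occur almost surely.

Let $j$ be large with $F_j$ occurring, and put $n:=n_{j+1}$.
Then $G_n$ holds, and $bm_n/n\le w_n\le w_{n_j}$.
Lemma~\ref{lem:sufficient} gives a point of $L_n^{m_n}$ within $w_n$ of $c^j$.
Finally $c^j\to c^*$, by \eqref{eqn:ready} and \eqref{eqn:coercive}.
\end{proof}

\subsection{Further Limit Theorems}

Theorem~\ref{thm:persist} leaves open the possibility that saddles appear only at rare sample sizes.
For fixed $m$, they appear with non-vanishing probability at every large sample size.

\begin{theorem}\label{thm:fixed}
Let $c^*\in\cS$ be non-degenerate.
For every $m\ge1$,
\begin{equation}\label{eqn:positive}
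\liminf_{n\to\infty}\P\big(\dist(c^*,L_n^m)\le2n^{-1/2}\big)>0.
\end{equation}
If $c^*$ is a saddle, then it has a neighborhood $U$ such that, for every $m\ge1$,
\begin{equation}\label{eqn:exponential}
\limsup_{n\to\infty}\P(L_n^m\cap U\ne\emptyset)\le Ce^{-m/C}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathcal Z_n$ consist of the points of the lattice $c^*+n^{-1}\Z^D$ within $n^{-1/2}$ of $c^*$.
Its size is of order $n^{D/2}$.
For $c\in\mathcal Z_n$ put
\[
F(c):=G_n\cap\{N_n(T(c,bm/n))=0\}\cap\{|R_n(c)|\le1\},
\]
and let $Z$ be the number of these events that occur.
By Lemma~\ref{lem:sufficient}, it suffices for \eqref{eqn:positive} to bound $\P(Z>0)$ from below.

The strip is empty with probability at least $(1-Cm/n)^n$, which stays bounded away from zero, and $|\nabla W(c)|\le Cn^{-1/2}$.
Lemma~\ref{lem:smoothing}(ii) thus gives $\liminf_n\E[Z]>0$.
For the second moment, take $c,c'\in\mathcal Z_n$ and put $r:=n|c-c'|$.
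The difference $R_n(c)-R_n(c')$ is a sum of $n$ independent bounded vectors.
Its mean has norm at least $r/C$ by \eqref{eqn:coercive}, and its total variance is at most $Cr$ by \eqref{eqn:strip}.
Bernstein's inequality in the direction of the mean gives
\[
\P(|R_n(c)-R_n(c')|\le2)\le Ce^{-r/C}.
\]
This event belongs to $\cG_n$, so Lemma~\ref{lem:smoothing}(i) yields
\[
\P(F(c)\cap F(c'))\le Cn^{-D/2}e^{-r/C}+Ce^{-n/C}.
\]
Summing over both lattice points gives $\E[Z^2]\le C$.
Now \eqref{eqn:positive} follows from $\P(Z>0)\ge\E[Z]^2/\E[Z^2]$.

Suppose next that $c^*$ is a saddle, and let $\Gamma\ge1$.
Every $\hat c\in L_n^m\cap U$ has $R_n(\hat c)=0$, hence $|\hat c-c^*|\le C\Delta_n/n$ by \eqref{eqn:coercive}.
By Lemma~\ref{lem:uniform}, outside an event of probability $C/\Gamma$ all such points are within $\Gamma n^{-1/2}$ of $c^*$.
For large $n$, cover this ball by at most $C(\Gamma\sqrt n/m)^D$ balls of radius $\theta m/n$ centered in $U$.
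By Lemmas~\ref{lem:necessary} and~\ref{lem:smoothing}(i), each of them meets $L_n^m$ with probability at most
\[
Cn^{-D/2}\,\E[(m+N)^D\ind_E]+Ce^{-n/C}\le Cn^{-D/2}m^De^{-\beta m/2}+Ce^{-n/C}.
\]
Here we used the Cauchy--Schwarz inequality and the binomial moment bound $\E[(m+N)^{2D}]\le Cm^{2D}$.
So the left side of \eqref{eqn:exponential} is at most $C\Gamma^De^{-\beta m/2}+C/\Gamma$.
Take $\Gamma=e^{\beta m/(2D+2)}$.
\end{proof}

\subsection{Two-Sided Limit Theorems}

We can now describe the whole set of local optima.
Convergence of sets refers to the Hausdorff metric.

\begin{theorem}\label{thm:main}
Suppose that $f$ is Morse.
There are constants $0<a<A$ and an integer $m_0$ such that the following hold for every sequence of positive integers $m_n=o(n)$.
\begin{enumerate}
\item[(i)] If $m_n\le a\log n$ for large $n$, then $\Ls L_n^{m_n}=\cS$ almost surely.
\item[(ii)] If $m_n\ge m_0$ for large $n$, then $\Li L_n^{m_n}=\cM$ almost surely.
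\item[(iii)] If $m_n\ge A\log n$ for large $n$, then $L_n^{m_n}\to\cM$ almost surely.
\item[(iv)] If $m_n\to\infty$, then $L_n^{m_n}\to\cM$ in probability.
The converse holds whenever $\cS\ne\cM$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\cS$ is compact and its points are isolated, so it is finite.
Each of its points is a strict local minimizer or a saddle.
By Theorem~\ref{thm:sandwich}, almost surely
\begin{equation}\label{eqn:sandwich}
\cM\subseteq\Li L_n^{m_n}\subseteq\Ls L_n^{m_n}\subseteq\cS.
\end{equation}
Parts (i) and (iii) now follow from Theorems~\ref{thm:persist} and~\ref{thm:remove}, applied to finitely many points.

For (ii), choose $m_0$ so that the right side of \eqref{eqn:exponential} at $m=m_0$ is less than $1$ for every saddle $c^*$.
By Fatou's lemma, the event $\{c^*\in\Li L_n^{m_n}\}$ has probability less than $1$.
It is invariant under finite permutations of the samples, so it is null by the Hewitt--Savage law.

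For (iv), if $m_n\to\infty$, then \eqref{eqn:exponential} and monotonicity in $m$ show that $L_n^{m_n}$ avoids a fixed neighborhood of the saddles with probability tending to $1$.
Together with \eqref{eqn:sandwich}, this gives convergence in probability.
Otherwise $m_n$ is constant along a subsequence, and \eqref{eqn:positive} at a saddle rules out such convergence.
\end{proof}

\subsection{Geometric Applications}

It remains to see that Theorem~\ref{thm:main} describes the typical case.
Give the set of continuous, strictly positive probability densities on $K$ the uniform norm.

\begin{proposition}\label{prop:morse}
The Morse densities form an open and dense set.
\end{proposition}

\begin{proof}
Suppose that $f_n\to f$ and that $c^n$ is a degenerate stationary point for $f_n$.
By Proposition~\ref{prop:upper}, a subsequence of $(c^n)$ converges to a stationary point for $f$.
The Hessians converge by Lemma~\ref{lem:C2}, so this point is degenerate.
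This proves openness.

For density, fix $f$ and $c\in\cS$.
Choose continuous functions with integral zero, each supported in a small ball about some $c_i$, whose first moments run through a basis of $\R^d$ for each $i$.
Their integrals against $\psi(\cdot,c')$ form a basis of $\R^D$ for all $c'$ near $c$.
By compactness of $\cS$, there are an open set $O$ with $\cS\subseteq O\subseteq\cD$ and finitely many such functions $\phi_1,\dots,\phi_p$ whose integrals against $\psi(\cdot,c')$ span $\R^D$ for all $c'\in O$.
Put $f_s:=f+\sum_js_j\phi_j$.
Then $(c,s)\mapsto\nabla W_{f_s}(c)$ is a $C^1$ submersion on $O\times\R^p$, so its zero set is a $C^1$ manifold of dimension $p$.
By Sard's theorem, almost every $s$ is a regular value of the projection of this manifold to $\R^p$.
For such $s$, all stationary points of $W_{f_s}$ in $O$ are non-degenerate.
For small $s$, the function $f_s$ is a positive density, and it has no stationary points outside $O$ by Proposition~\ref{prop:upper}.
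\end{proof}

\begin{proposition}\label{prop:saddle}
If $d\ge2$ and $f$ is Morse, then $\cS$ contains a saddle.
\end{proposition}

\begin{proof}
Let $\Theta$ be Lloyd's map, which replaces each center by the mean of $\mu$ on its cell.
It is a continuous map from $\cD$ to itself, it fixes $\cS$ pointwise, and
\[
W(c)-W(\Theta c)\ge\sum_i\mu(V_i(c))\,|(\Theta c)_i-c_i|^2\ge\tfrac14|\nabla W(c)|^2.
\]
So $\nabla W\to0$ along every orbit, and by Proposition~\ref{prop:upper} every orbit approaches the finite set $\cS$.
In particular $\cS$ is non-empty.
It is invariant under permutations of the centers, so it has at least two points.

Suppose that each $c^*\in\cS$ is a strict local minimizer.
Choose pairwise disjoint closed balls $B'$ about these points, each with its center as the unique minimizer of $W$ on it.
Choose smaller concentric open balls $B$ with $\Theta(B)\subseteq B'$.
The open neighborhood $\{c\in B:W(c)<\min_{B'\setminus B}W\}$ of $c^*$ is mapped into itself by $\Theta$.
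Every orbit enters exactly one of these neighborhoods, which partitions $\cD$ into at least two non-empty open sets.
But $\cD$ is connected, being an open convex set with finitely many subspaces of codimension $d\ge2$ removed.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $d\ge2$ and $k\ge2$.
For an open and dense set of densities, all the conclusions of Theorem~\ref{thm:main} hold and $\cS\ne\cM$.
For these densities and every fixed $m$, including Hartigan's case $m=1$,
\[
\limsup_{n\to\infty}\ \max_{c\in L_n^m}\dist(c,\cM)>0\quad\text{almost surely},
\]
and the maximum does not tend to zero in probability.
\end{corollary}

\begin{proof}
Combine Propositions~\ref{prop:morse} and~\ref{prop:saddle} with Theorem~\ref{thm:main} and \eqref{eqn:positive}.
\end{proof}

We end with a case where everything is explicit.

\begin{example}[cutting a rectangle lengthwise]
Let $\mu$ be uniform on $[-2,2]\times[-1,1]$ and let $k=2$.
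The vector $c^*=((0,\frac12),(0,-\frac12))$ is stationary, and it cuts the rectangle along its long axis.
For $v=(p+q,p-q)$ with $p,q\in\R^2$, Lemma~\ref{lem:C2} gives
\[
\nabla^2W(c^*)[v,v]=2p_1^2+p_2^2+2q_2^2-\tfrac{10}{3}q_1^2.
\]
So $c^*$ is a non-degenerate saddle, and any slight rotation of the pair of centers lowers the population cost.
Nevertheless, by Theorem~\ref{thm:fixed}, a large sample has a nearly lengthwise partition that Hartigan's method cannot improve, with probability bounded away from zero.
By Theorem~\ref{thm:persist}, such partitions almost surely keep recurring even if $a\log n$ points may be moved at once.
By Theorem~\ref{thm:remove}, they almost surely disappear if $A\log n$ points may be moved.
\end{example}

\end{document}
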